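\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{E}}

\begin{document}

\title{On the local embedding for Beurling integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local embedding inequality for Hardy spaces of Dirichlet series was recently proved for all exponents $p\ge 2$. For even $p$ it needs only an upper bound for the density of the integers, while the proofs for other exponents use the distribution of the primes. We show that this difference is real. There is a system of Beurling primes, with $O(x)$ integers up to $x$, for which the inequality holds if and only if $p$ is an even integer. On any compact set of other exponents it can fail even when the number of integers up to $x$ has exact order $x$. In both cases Chebyshev's bound $\psi(x)\ll x$, which would restore the inequality for $p\ge2$, is violated by an arbitrarily slowly growing factor.
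\end{abstract}

\subjclass[2020]{Primary: 30B50. Secondary: 11N80, 30H10}
\maketitle
\tableofcontents

\section{Introduction}

Let $\mathcal P$ be a system of Beurling primes, that is, an increasing and unbounded sequence of real numbers $q>1$. We always require the numbers $\log q$ to be linearly independent over $\mathbb Q$. The finite products $n$ of elements of $\mathcal P$ are the integers of the system, and we put
\[
N(x)=\sum_{n\le x}1,\qquad \psi(x)=\sum_{q^j\le x}\log q .
\]
For a Dirichlet polynomial $f(s)=\sum a_nn^{-s}$ over these integers and $p>0$, let
\[
\|f\|_p^p=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|f(it)|^p\,dt .
\]
The \emph{local embedding} holds at the exponent $p$ if there is a constant $C$ such that, for every $f$,
\begin{equation}\label{emb}
\int_{-1}^{1}|f(\tfrac12+it)|^p\,dt\le C\,\|f\|_p^p .
\end{equation}

For the rational primes, \eqref{emb} was proved for $p=2$ by Hedenmalm, Lindqvist and Seip \cite{HLS}. Taking powers of $f$ gives all even $p$. Harper's work \cite{Har} shows that it fails for $p<2$. The remaining exponents were the subject of Problem 2.1 of Saksman and Seip \cite{SS}, and it had been conjectured that \eqref{emb} fails for all of them (see \cite{Chen}). This turned out to be wrong. Chen, Fang, Guo, Hou, Shao and Zhou \cite{Chen} proved \eqref{emb} for every $p>2$, using the prime number theorem with an error term. Andersson and Brevig \cite{AB} then found a short proof, and pointed out that it works for any Beurling system with
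\begin{equation}\label{hyp}
N(x)\ll x\qquad\text{and}\qquad \psi(x)\ll x .
\end{equation}

When $p$ is even, the first condition in \eqref{hyp} is enough. This raises the question of whether the second one can be removed, or at least relaxed, for all $p\ge2$. The question is a recent one, since it arises only from \cite{Chen} and \cite{AB}. Our main result answers it in the negative. It also shows that the old conjecture, false for the rational primes, is true for a suitable system satisfying the hypothesis of the case $p=2$.

\begin{theorem}\label{main}
Let $\omega(x)\ge1$ be any function tending to infinity.
\begin{enumerate}
\item There is a system of Beurling primes with
\[
x/\omega(x)\ll N(x)\ll x,\qquad \psi(x)\ll x\,\omega(x),
\]
for which the local embedding holds if and only if $p$ is an even integer.
\item Let $K\subset(0,\infty)$ be a compact set containing no even integer. There is a system of Beurling primes with
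\[
x\ll N(x)\ll x,\qquad \psi(x)\ll x\,\omega(x),
\]
for which the local embedding holds at every even integer and fails at every $p\in K$.
\end{enumerate}
\end{theorem}

Thus, as a condition on the growth of $\psi$, Chebyshev's bound in \eqref{hyp} cannot be weakened at all.

The proof compares a Poisson model for the integers with a Gaussian model for Dirichlet polynomials. Take many large primes of nearly the same size, with $\sum 1/q=m$. The products of $j$ of them have reciprocal sum close to $m^j/j!$. On the other hand $G(s)=\sum q^{-1/2-s}$ is nearly Gaussian on the imaginary axis, so $|G(\frac12)|^p/\|G\|_p^p$ is close to $m^{p/2}/\Gamma(1+p/2)$. Both quantities are values of
\begin{equation}\label{h}
h(y)=\frac{m^y}{\Gamma(1+y)} .
\end{equation}
The counting function sees $h$ only at the integers, and the embedding sees it at $p/2$. If $m-1<p/2<m$ with $m$ an integer, the second value is larger than all of the first.

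\medskip
\noindent\textbf{Example.} For $m=2$ the largest value of $h$ at an integer is $2$, while $h(3/2)=2.127\ldots$. With $J$ clusters of primes at unrelated sizes these numbers become $2^J$ and $(2.127\ldots)^J$. Spreading every cluster over a common width of about $2^J$ on the logarithmic scale divides both by that width. The integers then have bounded density, and the constant in \eqref{emb} at $p=3$ is exponentially large in $J$.
\medskip

The clusters in this example force $N(x)/x$ to dip by a factor that grows with $J$. To obtain the second part of Theorem \ref{main} we keep $J$ fixed and repeat the configuration on a sequence of ever sparser lattices. The gains then multiply, and the dips do not.

Other statements about these spaces are known to single out the even integers. The spaces do not form an interpolation scale, by a result of Bayart and Masty{\l}o \cite{BM}, and Li and Wang \cite{LW} have constructed a Volterra operator that is bounded exactly at the even exponents. Amplifying a small gain by taking products in disjoint sets of variables is a familiar device; see Ortega-Cerd\`a and Seip \cite{OS}.

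\section{Precise statement of results}

We write $\C_p\in(0,\infty]$ for the best constant in \eqref{emb}. The positive half of Theorem \ref{main} is standard (compare \cite{HLS}, \cite{Ols} and \cite{AB}).

\begin{proposition}\label{even}
If $N(x)\le Ax$ for all $x\ge 1$, then $\C_p\le 40A$ for every even integer $p$.
\end{proposition}

By \cite{AB}, for $p\ge2$ the constant $\C_p$ is bounded in terms of the two implied constants in \eqref{hyp}. Unless $p$ is even, the dependence on the second of them is at least polynomial.

\begin{theorem}\label{quant}
Suppose that $p>0$ is not an even integer. There is a $c>0$ such that, for every sufficiently large $B$, some system of Beurling primes satisfies
\[
cx\le N(x)\le x/c,\qquad \psi(x)\le Bx\qquad(x\ge1)
\]
and has $\C_p\ge B^c$.
\end{theorem}

\noindent\textbf{Remark.} We do not decide what happens under the stronger hypothesis $N(x)\sim Ax$ with $A>0$. If the error term is $O(x/(\log x)^\gamma)$ with $\gamma>1$, then Chebyshev's bound holds by a theorem of Diamond \cite{Dia}, and \cite{AB} applies. We also do not know whether a single system with $N(x)\asymp x$ can fail at all the exponents that are not even.
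\medskip

Theorems \ref{main} and \ref{quant} come from one construction.

\medskip
\noindent\textbf{Definition.} \emph{A non-empty compact set $K$ is admissible if $K\subset(2m-2,2m)$ for some integer $m\ge1$.}

\begin{theorem}\label{tech}
To each admissible set $K$ one can attach numbers
\[
M(K)\ge4,\qquad D(K)\ge M(K)^2,\qquad \theta(K)>0,\qquad V_0(K)\geq 1
\]
with the following property. Let $(K_r,S_r,V_r)_{r\ge1}$ be a finite or infinite sequence, with $K_r$ admissible and $S_r,V_r$ positive integers, such that
\begin{equation}\label{growth}
V_r\ge V_0(K_r),\qquad V_{r+1}\ge V_r\,D(K_r)^{S_r+1}.
\end{equation}
Let $M^*(x)$ be the largest of $4$ and the $M(K_r)$ with $V_r\le\log x$. Let $D^*(x)$ be the largest of $1$ and the $D(K_r)^{S_r+1}$ with $V_r\le \log x$. Then there is a system of Beurling primes such that, with absolute implied constants,
\begin{enumerate}
\item $x/M^*(x)^2\ll N(x)\ll x$ for $x\ge1$;
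\item $\psi(x)\ll xD^*(x)$ for $x\ge1$;
\item $\C_p\gg\theta(K_r)\,2^{S_r}$ for every $r$ and every $p\in K_r$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Plan of the paper.} Section 4 contains the general lemmata and the proof of Proposition \ref{even}. The main idea is in Section 5, where we study one block of clusters. In Section 6 we put infinitely many blocks together and bound the density of the integers. Theorem \ref{tech} is proved in Section 7, and Theorems \ref{main} and \ref{quant} are deduced from it in Section 8.

\section{Notation}

The $X(q)$ are independent random variables, uniform on the unit circle, and $X$ is extended multiplicatively to the integers. By Kronecker's theorem
\[
\|f\|_p^p=\E\Big|\sum a_nX(n)\Big|^p .
\]
In particular $\|fg\|_p=\|f\|_p\|g\|_p$ when $f$ and $g$ involve disjoint sets of primes. By uniform approximation, these facts and \eqref{emb} extend to series with $\sum|a_n|<\infty$. We also use the following symbols.
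\begin{align*}
\|y\|&:=\text{the distance from $y$ to the nearest integer},\\
\delta_0&:=\text{the sequence equal to $1$ at $0$ and to $0$ elsewhere},\\
\exp^*\lambda&:=\text{the sequence $\nu$ with }\sum_{k\ge0}\nu(k)z^k=\exp\Big(\sum_{k\ge1}\lambda(k)z^k\Big).
\end{align*}
Our primes will have $\log q$ slightly larger than an integer $k$, which we call the \emph{level} of $q$. One should think of $\lambda(k)$ as the reciprocal sum of the primes of level $k$, and of $(\exp^*\lambda)(k)$ as the density of the integers near $e^k$.

\section{Preliminary lemmata}

\subsection{Even exponents}

\begin{proof}[Proof of Proposition \ref{even}]
The Fourier transform of the Poisson kernel gives
\[
\int_{\mathbb R}|f(\tfrac12+it)|^2\frac{dt}{2\pi(\frac14+t^2)}=\sum_{n,n'}\frac{a_n\overline{a_{n'}}}{\max(n,n')} .
\]
By partial summation, $\sum_{n'}n'^{-1/2}/\max(n,n')\le 5An^{-1/2}$. Schur's test bounds the right hand side by $5A\sum|a_n|^2$, so $\C_2\le 25\pi A/2\le40A$. For even $p$ apply this to $f^{p/2}$.
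\end{proof}

\subsection{Three simple estimates}

The first lemma is the discrete form of a classical way of bounding sums of non-negative multiplicative functions (see \cite[Theorem III.3.5]{Ten}).

\begin{lemma}\label{expo}
Let $\lambda\ge0$ and $\nu=\exp^*\lambda$. Then $\nu$ is an increasing function of $\lambda$, and for $k\ge1$ we have $\lambda(k)\le\nu(k)$,
\[
k\nu(k)=\sum_{j=1}^k j\lambda(j)\nu(k-j),\qquad
\sum_{i=0}^k\nu(i)\le\exp\Big(\sum_{j=1}^k\lambda(j)\Big).
\]
\end{lemma}

\begin{proof}
Each $\nu(i)$ is a polynomial in $\lambda(1),\dots,\lambda(i)$ with non-negative coefficients, and $\lambda(i)$ is one of its terms. The identity follows by differentiating the generating function. For the last inequality, replace $\lambda(j)$ by $0$ for $j>k$ and put $z=1$.
\end{proof}

\begin{lemma}\label{clt}
Let $K\subset(0,\infty)$ be compact and let $\kappa>1$. There is an $\eta>0$ such that
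\[
\E\Big|\sum c_qX(q)\Big|^p\le\kappa\,\Gamma(1+p/2)\qquad(p\in K)
\]
for every finite sum with $\sum|c_q|^2\le1$ and $\max|c_q|\le\eta$.
\end{lemma}

\begin{proof}
Otherwise there are sums $\Sigma_i$, whose largest coefficients tend to $0$, that violate the inequality at exponents $p_i\in K$. Passing to a subsequence, we may assume that $p_i\to p$ and $\E|\Sigma_i|^2\to\sigma^2\le1$. By Lindeberg's theorem $\Sigma_i$ converges in law to a rotation invariant complex Gaussian of variance $\sigma^2$. By Khinchin's inequality the moments of any fixed order stay bounded. Hence $\E|\Sigma_i|^{p_i}\to\sigma^p\Gamma(1+p/2)$, a contradiction.
\end{proof}

\begin{lemma}\label{bohr}
Let $\alpha_1,\dots,\alpha_S$ be real, let $\tau>0$ and let $0<\rho<1$. The set of $t\in[-\tau,\tau]$ with $\|\alpha_it\|\le\rho$ for all $i$ has measure at least $\tau\rho^S$.
\end{lemma}

\begin{proof}
For $y\in(\mathbb R/\mathbb Z)^S$, consider the $t\in[0,\tau]$ such that $\alpha_it\in y_i+[0,\rho]$ modulo $1$ for all $i$. The measure of this set has mean $\tau\rho^S$ over $y$. Choose a $y$ for which it is at least that large, and subtract from the set one of its points.
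\end{proof}

\subsection{From sequences to primes}

Let $\lambda$ be a sequence with $k\lambda(k)\ge\frac12$ for all $k\ge1$. For each $k$ we take $P_k=\lceil e^k\lambda(k)\rceil$ primes of level $k$, of the form
\[
q=e^{k+\varepsilon_q},\qquad \varepsilon_q>0,\qquad \sum_{q\in\mathcal P}\varepsilon_q\le1 .
\]
Choosing the $\varepsilon_q$ one at a time, and avoiding a countable set at each step, we make the $\log q$ linearly independent over $\mathbb Q$. We say that the resulting system \emph{realizes} $\lambda$. Note that $P_k\le 2e^k\lambda(k)$. Put
\[
Z_k=\prod_{q\text{ of level }\le k}\Big(1-\frac1q\Big)^{-1},\qquad
Y_k=\sum_{q\text{ of level }\le k}\frac{\log q}{q-1}.
\]

\begin{lemma}\label{real}
Suppose that $\exp^*\lambda\le A$. With implied constants depending only on $A$, a system realizing $\lambda$ satisfies
\begin{enumerate}
\item $N(x)\ll x$ for $x\ge1$;
\item $x\ll\psi(x)\ll x\max_{k\le\log x}k\lambda(k)$ for $x\ge e^2$;
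\item $Z_k\gg\exp\big(\sum_{j\le k}\lambda(j)\big)$ and $Y_k\ll\sum_{j\le k}j\lambda(j)$ for $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e^k\nu^*(k)$ be the number of integers whose prime factors, counted with multiplicity, have levels adding up to $k$. Then
\[
\sum_k\nu^*(k)z^k=\prod_k(1-e^{-k}z^k)^{-P_k}=H(z)\exp\Big(\sum_k\lambda(k)z^k\Big),
\]
where
\[
\log H(z)=\sum_k\big(P_ke^{-k}-\lambda(k)\big)z^k+\sum_kP_k\sum_{i\ge2}\frac{e^{-ik}z^{ik}}i .
\]
This series has non-negative coefficients. Since $\lambda\le A$, we have $\log H(1)\le(1+2A)\sum_k e^{-k}$. Hence $\nu^*\le AH(1)\ll1$, and
\[
N(x)\le\sum_{k\le\log x}e^k\nu^*(k)\ll x .
\]

For the upper bound in (2), use $\psi(x)\le\log x\sum_{k\le\log x}P_k$ together with $\sum_{k\le y}e^k/k\ll e^y/y$. For the lower bound take $k=\lfloor\log x\rfloor-1$, so that $\psi(x)\ge kP_k\ge e^k/2$.

Finally, a prime of level $j$ has $1/q\ge e^{-j}-\varepsilon_q$ and $(\log q)/(q-1)\le4je^{-j}$. Summing these bounds gives (3).
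\end{proof}

\section{One block of clusters}

Fix an admissible set $K\subset(2m-2,2m)$ and define $h$ by \eqref{h}. Since $h(j)/h(j-1)=m/j$, the largest value of $h$ on the non-negative integers is
\[
h_0:=h(m-1)=h(m)\ge1 .
\]
The function $h$ is strictly log-concave, so $h>h_0$ on $(m-1,m)$. Therefore there is a $\kappa>1$ with
\begin{equation}\label{gain}
h(p/2)\ge\kappa^3h_0\qquad(p\in K).
\end{equation}
Choose $0<\theta<\frac18$, and then an integer $J\ge2$, such that
\begin{equation}\label{thetaJ}
(\cos8\theta)^{2m}\ge\kappa^{-1/2},\qquad \theta\kappa^J\ge18 .
\end{equation}
Next put
\begin{gather*}
M=e^{mJ},\qquad W=\lceil8h_0^J\rceil,\qquad T=\lceil4mJM\rceil,\\
b=TW+1,\qquad L=2b^J,\qquad D=\lceil2M^3L\rceil .
\end{gather*}
Note that $M\ge4$, $W\le9h_0^J$ and $D\ge T$. With $\eta$ as in Lemma \ref{clt}, choose $V_0\ge1$ such that
\begin{equation}\label{V0}
e^{-V_0/2}\le\eta,\qquad (1-2e^{-V_0})^{2m}\ge\kappa^{-1/2}.
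\end{equation}
All of these numbers depend only on $K$. The numbers $M$, $D$, $\theta$ and $V_0$ are those of Theorem \ref{tech}.

For integers $V\ge V_0$ and $R\ge TV$, define the \emph{clusters}
\[
C_j=\{R(b^j+w)+v:\ 0\le w<W,\ 0\le v<V\}\qquad(1\le j\le J),
\]
where $w$ and $v$ are integers. They are disjoint subsets of $[R,LR]$, and each has $WV$ elements. The \emph{block} $\mu=\mu_{K,R,V}$ is the sequence equal to $m/(WV)$ on the clusters and to $0$ elsewhere. Its total mass is $mJ=\log M$.

\subsection{The integers generated by a block}

\begin{lemma}\label{window}
We have $\exp^*\mu=\delta_0+\beta$, where $\beta\ge0$ is supported in $[R,\infty)$ and has total mass $M-1$. The sum of $\beta$ over any $R$ consecutive integers is at most $\frac12$.
\end{lemma}

\begin{proof}
Only the last assertion needs a proof. Let $\xi_1,\dots,\xi_J$ be Poisson variables of mean $m$, and put $\xi=\sum\xi_j$. Let $U_i$ and $U_i'$ be uniform on $\{0,\dots,W-1\}$ and $\{0,\dots,V-1\}$ respectively. Take all of these to be independent. Then $M^{-1}\exp^*\mu$ is the law of
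\[
\Xi=R\,\Upsilon+\sum_{i\le\xi}U_i',\qquad\text{where}\quad \Upsilon=\sum_{j=1}^J\xi_jb^j+\sum_{i\le\xi}U_i ,
\]
and $\beta$ corresponds to the event $\xi\ge1$. By Markov's inequality,
\[
\mathbb P(\xi>T)\le \frac{mJ}T\le\frac1{4M}.
\]

Suppose now that $1\le\xi\le T$. Then $\sum U_i'<R$, so $\Upsilon=\lfloor\Xi/R\rfloor$. If $\Xi$ lies in a given set of $R$ consecutive integers, this leaves at most two values for $\Upsilon$. Also $\sum U_i<b$ and $\xi_j<b$, so the digits of $\Upsilon$ in base $b$ determine $\xi_1,\dots,\xi_J$ and $\sum U_i$.

A given vector $(\xi_1,\dots,\xi_J)$ has probability $\prod_je^{-m}h(\xi_j)\le h_0^J/M$. Conditionally on a non-zero such vector, $\sum U_i$ takes any given value with probability at most $1/W$. The sum of $\beta$ over the $R$ integers is therefore at most
\[
M\Big(\frac{2h_0^J}{MW}+\frac1{4M}\Big)\le\frac12 .\qedhere
\]
\end{proof}

\subsection{The polynomial attached to a block}

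\begin{lemma}\label{poly}
Consider a system realizing a sequence $\lambda\ge\mu$. There is a Dirichlet polynomial $G\ne0$, involving only primes with levels in $[R,LR]$, such that
\[
|G(\tfrac12+it)|^p\ge\frac{2W}\theta\,\|G\|_p^p
\]
whenever $p\in K$, $|t|\le\theta/V$ and $\|Rt/2\pi\|\le\theta/W$.
\end{lemma}

\begin{proof}
For each $k\in C_j$ select $\lfloor e^k\mu(k)\rfloor$ of the primes of level $k$. Let $\mathcal Q_j$ be the set of selected primes, and put
\[
G_j(s)=\sum_{q\in\mathcal Q_j}q^{-1/2-s},\qquad G=G_1\cdots G_J .
\]
All the levels involved exceed $V$. The rounding and the perturbations $\varepsilon_q$ each change the reciprocal sum by at most $e^{-V}$, and so
\begin{equation}\label{mass}
m-2e^{-V}\le\sum_{q\in\mathcal Q_j}\frac1q\le m .
\end{equation}
By \eqref{V0} we may apply Lemma \ref{clt} with $c_q=(mq)^{-1/2}$. This gives
\[
\|G_j\|_p^p\le\kappa\,\Gamma(1+p/2)\,m^{p/2}.
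\]

For $q\in\mathcal Q_j$ we have
\[
t\log q-tRb^j=wRt+(v+\varepsilon_q)t,\qquad 0\le w<W,\quad 0<v+\varepsilon_q\le V .
\]
For the $t$ in the statement, this is within $(2\pi+1)\theta<8\theta$ of a multiple of $2\pi$. Since $p<2m$, it follows from \eqref{thetaJ}, \eqref{V0} and \eqref{mass} that
\[
|G_j(\tfrac12+it)|^p\ge\big((m-2e^{-V})\cos8\theta\big)^p\ge\kappa^{-1}m^p .
\]
Hence, by \eqref{gain},
\[
\frac{|G_j(\frac12+it)|^p}{\|G_j\|_p^p}\ge\kappa^{-2}h(p/2)\ge\kappa h_0 .
\]
The sets $\mathcal Q_j$ are disjoint, so the corresponding ratio for $G$ is at least $(\kappa h_0)^J\ge(18/\theta)(W/9)=2W/\theta$.
\end{proof}

\section{Assembling the blocks}

Let $(K_r,S_r,V_r)$ be as in Theorem \ref{tech}. All implied constants in this section and the next are absolute.

\subsection{The sequence $\lambda$}

The $r$-th \emph{run} consists of the $S_r$ blocks
\[
\mu_{K_r,R,V_r}\qquad\text{with } R=V_rD(K_r)^i,\quad 1\le i\le S_r .
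\]
We list the blocks of all the runs, in increasing order of $R$, as $\mu_1,\mu_2,\dots$. Write $R_a$, $M_a$ and $L_a$ for the parameters of $\mu_a$, and put $Q_a=R_a/M_a^2$. From $D\ge2M^3L$ and \eqref{growth} we get
\begin{equation}\label{space}
Q_{a+1}\ge2M_aL_aR_a .
\end{equation}
Moreover, a block $\mu_a$ of the $r$-th run has $Q_a>V_r$, and a block of an earlier run has $2M_aL_aR_a\le V_r$.

By \eqref{space}, the numbers $Q_a$ and $M_aL_aR_a$ at least double at each step. Since $\sum_kk\mu_a(k)\le L_aR_a\log M_a$, this gives
\begin{equation}\label{first}
\sum_{a'\le a}\sum_kk\mu_{a'}(k)\le2M_aL_aR_a .
\end{equation}

Just before each block we remove as much mass as the block will add. Let $\tau_a(k)=1/(2k)$ for $Q_a\le k<R_a$, and let $\tau_a(k)=0$ otherwise. Then $\sum_k\tau_a(k)=\log M_a+O(1/Q_a)$. Define
\[
\lambda_a(k)=\frac1k+\sum_{a'\le a}\big(\mu_{a'}(k)-\tau_{a'}(k)\big),
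\]
and let $\lambda$ be the same expression with the sum taken over all the blocks. The intervals $[Q_a,L_aR_a]$ are disjoint, so $k\lambda(k)\ge\frac12$. Since $\sum1/Q_a\le2$, we also have
\begin{equation}\label{mert}
\sum_{j\le k}\lambda_a(j)=\log k+O(1)\qquad(k\ge L_aR_a).
\end{equation}
For $a=0$ this holds for all $k\ge1$.

\begin{lemma}\label{sums}
Let $k\ge1$, and let $M^\dagger$ be the largest of $4$ and the $M_a$ with $Q_a\le k$. Then
\[
\sum_{j\le k}\lambda(j)\ge\log(k/M^\dagger)-O(1),\qquad \sum_{j\le k}j\lambda(j)\ll k\log M^\dagger .
\]
If $k=V_r$ for some $r$, then both estimates hold with $M^\dagger$ replaced by $4$. Finally, $k\lambda(k)\le D(K_r)^{S_r+1}$ on the clusters of the $r$-th run, and $k\lambda(k)\le1$ outside the clusters.
\end{lemma}

\begin{proof}
If $k<Q_1$, the first two estimates are clear. Otherwise let $a$ be the last index with $Q_a\le k$. On $[1,k]$ we have $\lambda=\lambda_{a-1}-\tau_a+\mu_a$, so the first estimate follows from \eqref{mert}. By \eqref{space} and \eqref{first},
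\[
\sum_{j\le k}j\lambda(j)\le k+Q_a+k\log M_a,
\]
which gives the second.

If $k=V_r$, then on $[1,k]$ the sequence $\lambda$ agrees with $\lambda_a$, where $a$ is the number of blocks in the earlier runs. We conclude from \eqref{first} and \eqref{mert}, since $2M_aL_aR_a\le V_r$ when $a\ge1$.

On the clusters of the $r$-th run we have, in the notation of Section 5,
\[
k\lambda(k)\le1+\frac{LRm}{V_r}\le1+mLD^{S_r}\le D^{S_r+1}.\qedhere
\]
\end{proof}

\subsection{The density stays bounded}

\begin{proposition}\label{dens}
There is an absolute constant $A$ such that $\exp^*\lambda\le A$.
\end{proposition}

\begin{proof}
Each value of $\exp^*\lambda$ involves only finitely many blocks. It is therefore enough to prove, by induction on $a$, that $\nu_a:=\exp^*\lambda_a$ is at most $A$. We have $\nu_0\equiv1$.

Put $\tilde\lambda=\lambda_{a-1}-\tau_a$ and $\tilde\nu=\exp^*\tilde\lambda$. By \eqref{mert} there is an absolute constant $C_0\ge1$ such that
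\[
\exp\Big(\sum_{j\le k}\tilde\lambda(j)\Big)\le\frac{C_0k}{M_a}\qquad(k\ge R_a).
\]
We take $A=4C_0$ and assume that $\nu_{a-1}\le A$. Since $0\le\tilde\lambda\le\lambda_{a-1}$, we then have $\tilde\nu\le A$ everywhere.

Beyond $R_a$ there is a much better bound. We have $j\tilde\lambda(j)\le1+\sum_{a'<a}j\mu_{a'}(j)$. By Lemma \ref{expo}, \eqref{space} and \eqref{first}, for $k\ge R_a$,
\[
k\tilde\nu(k)\le\sum_{i<k}\tilde\nu(i)+AQ_a\le\frac{C_0k}{M_a}+AQ_a .
\]
Because $R_a=M_a^2Q_a$, it follows that
\begin{equation}\label{thin}
\tilde\nu(k)\le\frac{C_0}{M_a}+\frac A{M_a^2}\qquad(k\ge R_a).
\end{equation}

Now add the block. With $\beta$ as in Lemma \ref{window},
\[
\nu_a(k)=\sum_{i=0}^k(\delta_0+\beta)(i)\,\tilde\nu(k-i).
\]
If $k<R_a$, this equals $\tilde\nu(k)$, which is at most $A$. Let $k\ge R_a$. The terms with $k-i\ge R_a$ have total weight at most $M_a$, and \eqref{thin} applies to them. The other terms have $k-R_a<i\le k$, so $i\ge1$, and by Lemma \ref{window} their total weight is at most $\frac12$. Therefore
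\[
\nu_a(k)\le C_0+\frac A{M_a}+\frac A2\le C_0+\frac{3A}4=A .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{tech}}

We take a system of Beurling primes realizing the sequence $\lambda$ of Section 6. By Proposition \ref{dens}, Lemma \ref{real} applies with absolute constants.

\subsection{The counting functions}

\begin{proof}[Proof of parts (1) and (2) of Theorem \ref{tech}]
The upper bounds for $N$ and $\psi$ follow from Lemma \ref{real} and the last assertion of Lemma \ref{sums}. (For $x<e^2$ we have $\psi(x)\ll1$.)

For the lower bound we may assume that $x\ge e^4$. Write $M=M^*(x)$. By Lemmata \ref{real} and \ref{sums}, there is an absolute constant $C_1\ge1$ such that
\[
Z_k\gg\frac{k+1}M,\qquad Y_k\le C_1k\log M\qquad(0\le k\le\log x).
\]
Take $k=\lfloor\log x/(4C_1\log M)\rfloor$. Give the probability $1/(nZ_k)$ to each integer $n$ composed of primes of level at most $k$. The mean of $\log n$ is then $Y_k\le\frac14\log x$, so Markov's inequality gives
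\[
\sum_{n\le\sqrt x}\frac1n\ge\frac{Z_k}2\gg\frac{\log x}{M^2}.
\]
Chebyshev's identity and the lower bound for $\psi$ in Lemma \ref{real} now yield
\[
N(x)\log x\ge\sum_{n\le x}\log n=\sum_{n\le x}\psi(x/n)\gg x\sum_{n\le\sqrt x}\frac1n\gg\frac{x\log x}{M^2}.\qedhere
\]
\end{proof}

\subsection{The test function}

\begin{proof}[Proof of part (3) of Theorem \ref{tech}]
Fix $r$ and $p\in K_r$. Write $V=V_r$ and $S=S_r$, and let $\theta$ and $W$ be the parameters attached to $K_r$.

On the small primes we use the extremal function for point evaluation of Cole and Gamelin \cite{CG},
\[
F_0(s)=\prod_{q\text{ of level }\le V}(1-q^{-1/2-s})^{-2/p}.
\]
It has an absolutely convergent Dirichlet series for $\operatorname{Re}s\ge0$, and
\[
\|F_0\|_p^p=\prod_{q\text{ of level }\le V}\E\,|1-q^{-1/2}X(q)|^{-2}=Z_V .
\]
The derivative of $\log(1-q^{-1-it})$ with respect to $t$ has modulus at most $(\log q)/(q-1)$. Hence
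\[
|F_0(\tfrac12+it)|^p\ge Z_V^2\,e^{-2|t|Y_V}.
\]
Lemmata \ref{real} and \ref{sums} give $Z_V\gg V$ and $Y_V\ll V$, so that
\begin{equation}\label{F0}
|F_0(\tfrac12+it)|^p\gg V\,\|F_0\|_p^p\qquad(|t|\le1/V).
\end{equation}

Let $F$ be the product of $F_0$ and the $S$ polynomials that Lemma \ref{poly} attaches to the blocks of the $r$-th run. The factors involve disjoint sets of primes, so their norms multiply. Let $\mathcal B$ be the set of $t$ such that $|t|\le\theta/V$ and $\|R_at/2\pi\|\le\theta/W$ for each block $\mu_a$ of the run. By \eqref{F0} and Lemma \ref{poly},
\[
|F(\tfrac12+it)|^p\gg V\Big(\frac{2W}\theta\Big)^S\|F\|_p^p\qquad(t\in\mathcal B).
\]
By Lemma \ref{bohr}, the set $\mathcal B\subset[-1,1]$ has measure at least $(\theta/V)(\theta/W)^S$. Integrating over $\mathcal B$ gives $\C_p\gg\theta\,2^S$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{quant}}

\begin{proof}[Proof of Theorem \ref{main}]
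For part (1), let $(K_r)$ be a sequence in which each of the intervals
\[
[2m-2+1/i,\ 2m-1/i]\qquad(m\ge1,\ i\ge2)
\]
occurs infinitely often. For part (2), write $K$ as a finite union of admissible sets, and let $(K_r)$ run through these periodically.

In both cases choose $S_r$ with $\theta(K_r)2^{S_r}\ge r$. Then choose $V_1,V_2,\dots$ in turn, so large that \eqref{growth} holds and
\[
\omega(x)\ge D(K_r)^{S_r+1}\qquad\text{whenever }\log x\ge V_r .
\]
It follows that $D^*(x)\le\omega(x)$ and $M^*(x)^2\le16\,\omega(x)$. In part (2) only finitely many different sets $K_r$ occur, so $M^*$ is bounded.

Theorem \ref{tech} now gives the stated bounds for $N$ and $\psi$. It also gives $\C_p=\infty$ for every $p$ that belongs to infinitely many of the $K_r$. The even exponents are covered by Proposition \ref{even}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Apply Theorem \ref{tech} with a single run, taking $K_1=\{p\}$, $S_1=S$ and $V_1=\lceil V_0(K_1)\rceil$. We obtain a system with
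\[
x/M^2\ll N(x)\ll x,\qquad \psi(x)\le C_2D^{S+1}x,\qquad \C_p\gg\theta\,2^S .
\]
Here $C_2$ is absolute, and $M$, $D$ and $\theta$ depend only on $p$. Take for $S$ the largest integer with $C_2D^{S+1}\le B$. The theorem follows for any sufficiently small $c<\log2/\log D$.
\end{proof}

\end{document}
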